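\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cK{\mathcal K}
\def\1{\mathbf 1}
\def\dif{\,\mathrm d}
\def\div{\operatorname{div}}

\begin{document}

\title[Homogenization of the G-equation]{Homogenization of the G-equation for unbounded ergodic flows, and its failure for unsteady flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the G-equation $\partial_tu=|\nabla u|+V\cdot\nabla u$ with a stationary ergodic divergence-free field $V$ on $\R^d$. For steady $V$ we prove a locally uniform shape theorem for the travel times, and deduce homogenization, provided that $|\E V|<1$ and $\E|V|^p<\infty$, where $p=1$ if $d=2$ and $p>d-1$ if $d\geq3$. This covers Gaussian flows. Both hypotheses are optimal: there are counterexamples at $p=d-1$ when $d\geq 3$, and for every value $|\E V|\geq1$. We also show that homogenization fails for space-time ergodic flows, even smooth and arbitrarily small ones of mean zero.
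\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$. A thin flame that burns at unit speed in an incompressible flow is modelled by the level sets of a solution of the G-equation
\begin{equation}\label{G}
\partial_tu^\eps=|\nabla u^\eps|+V(x/\eps)\cdot\nabla u^\eps,\qquad \div V=0,\qquad u^\eps(0,\cdot)=u_0.
\end{equation}
Here $-V$ is the velocity of the fluid and $\eps$ is the size of the eddies (see \cite{Pe,XYR}). To homogenize \eqref{G} is to show that $u^\eps$ converges, as $\eps\to0$, to the solution of $\partial_t\bar u=\bar H(\nabla\bar u)$ for a deterministic function $\bar H$, the turbulent flame speed. The Hamiltonian is not coercive where $|V|\geq1$, so the general theory does not apply.

Periodic flows were treated by Xin and Yu \cite{XY} and by Cardaliaguet, Nolen and Souganidis \cite{CNS}. Nolen and Novikov \cite{NN} treated planar random flows under a condition on the stream function. Cardaliaguet and Souganidis \cite{CS} then proved homogenization in all dimensions for steady stationary ergodic fields that are bounded, Lipschitz and satisfy $|\E V|<1$. Quantitative results for bounded fields are in \cite{Fe,Co}. For unsteady random flows, homogenization was proved by Burago, Ivanov and Novikov \cite{BIN} and by Y.\,P.~Zhang and Zlato\v s \cite{ZZl}, under assumptions that make the flow decorrelate in time.

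\medskip

These works leave three questions which, to our knowledge, have remained open. Can $V$ be unbounded, as it is in Gaussian models of turbulence? Can the condition $|\E V|<1$ be removed? Is ergodicity enough for unsteady flows, as it is for convex superlinear Hamiltonians \cite{KV,Sc}? We answer the first question positively, under the optimal moment condition, and the other two negatively.

\medskip

Let $(\tau_z)_{z\in\R^d}$ be a jointly measurable, measure preserving and ergodic action on a probability space $(\Omega,\mathcal F,\P)$. By an \emph{ergodic flow} we mean a measurable map $V:\R^d\times\Omega\to\R^d$ such that $V(x+z,\omega)=V(x,\tau_z\omega)$ and each $V(\cdot,\omega)$ is locally Lipschitz and divergence free. We write $U:=\E V(0)$. Our results are stated in terms of the following objects.

\begin{definition}
An absolutely continuous path $\gamma:[0,T]\to\R^d$ is \emph{admissible} for $V$ if $|\dot\gamma-V(\gamma)|\leq1$ a.e. For an open set $D$, the \emph{travel time} $\theta_D(x,y)\in[0,\infty]$ is the infimum of the durations of admissible paths in $D$ from $x$ to $y$. We put $\theta:=\theta_{\R^d}$. The travel times for $V(\cdot/\eps)$ are denoted by $\theta^\eps_D$ and $\theta^\eps$, so that $\theta^\eps(x,y)=\eps\theta(x/\eps,y/\eps)$. The solution of \eqref{G} is
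\begin{equation}\label{rep}
u^\eps(t,x):=\sup\big\{u_0(\gamma(t)):\ \gamma \text{ is admissible for }V(\cdot/\eps)\text{ on }[0,t],\ \gamma(0)=x\big\}.
\end{equation}
\end{definition}

For bounded Lipschitz $V$, \eqref{rep} is the control formula for the viscosity solution \cite{BC}. The positive result is the following.

\begin{theorem}\label{T1}
Let $V$ be an ergodic flow such that
\begin{equation}\label{H}
|U|<1,\qquad \E|V(0)|^p<\infty,\qquad\text{where }\begin{cases}p=1,&d=2,\\ p\in(d-1,\infty),&d\geq3.\end{cases}
\end{equation}
Then there is a deterministic, convex, positively $1$-homogeneous function $\bar\theta:\R^d\to[0,\infty)$ such that, almost surely,
\begin{equation}\label{shape}
\lim_{\eps\to0}\ \sup_{x,y\in B_R}\big|\theta^\eps(x,y)-\bar\theta(y-x)\big|=0\qquad\text{for all }R>0.
\end{equation}
Set
$$
\cK:=\{\bar\theta\leq1\},\qquad \bar H(\xi):=\sup_{v\in\cK}\xi\cdot v,\qquad \bar u(t,x):=\sup_{v\in\cK}u_0(x+tv).
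$$
The following statements also hold.
\begin{enumerate}[(i)]
\item (Enhancement) $\bar H(\xi)\geq|\xi|+U\cdot\xi$ for all $\xi\in\R^d$.
\item (Homogenization) Almost surely, for every continuous $u_0\geq0$ vanishing at infinity, $u^\eps\to\bar u$ locally uniformly on $(0,\infty)\times\R^d$. If $\cK$ is bounded, then almost surely the convergence holds for every continuous $u_0$, locally uniformly on $[0,\infty)\times\R^d$.
\item (Gaussian flows) The set $\cK$ is bounded if $V-U$ is Gaussian and its spectral density is bounded by $C_k(1+|\xi|)^{-k}$ for every $k\geq 0$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
If $\cK$ is bounded, $\bar u$ is the Hopf--Lax solution of $\partial_t\bar u=\bar H(\nabla\bar u)$. This is always the case for bounded $V$, so Theorem \ref{T1} contains the homogenization theorem of \cite{CS}. No moment condition forces $\cK$ to be bounded. Indeed, for a shear flow $f(x_2)e_1$ satisfying \eqref{H} with $\sup f=\infty$, travelling along fast streamlines gives $\bar\theta(e_1)=0$.
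\end{remark}

In the plane, the moment condition in \eqref{H} only says that $U$ is defined. In higher dimensions it cannot be weakened in the Lebesgue scale.

\begin{theorem}\label{T2}
For every $d\geq3$ there is a smooth ergodic flow with $U=0$ and $\E|V(0)|^{d-1}<\infty$ such that, almost surely,
$$
\limsup_{\eps\to0}\ \sup_{x,y\in B_1}\theta^\eps(x,y)=\infty.
$$
\end{theorem}

The last theorem settles the second and third questions.

\begin{theorem}\label{T3}
Let $d\geq2$ and $u_0(x)=-x_1$.
\begin{enumerate}[(i)]
\item (Large mean) Let $m\geq1$ and $\alpha>m-1$. There is a smooth ergodic flow with bounded derivatives, $U=me_1$ and $|V-U|\leq2\alpha$, such that, almost surely,
$$
\liminf_{\eps\to0}u^\eps(1,0)\leq0<1+\alpha-m\leq\limsup_{\eps\to0}u^\eps(1,0).
$$
\item (Unsteady flows) Let $\alpha>0$. There is a smooth divergence-free field $\widetilde V(t,x)$ with bounded derivatives, stationary and ergodic under space-time translations, with $\E\widetilde V=0$ and $|\widetilde V|\leq2\alpha$, which has the following property. If $\tilde u^\eps$ solves \eqref{G} with $\widetilde V(t/\eps,x/\eps)$ in place of $V(x/\eps)$, then
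$$
\liminf_{\eps\to0}\P\big(\tilde u^\eps(1,0)\leq1+\tfrac{\alpha}{3}\big)>0,\qquad
\liminf_{\eps\to0}\P\big(\tilde u^\eps(1,0)\geq1+\tfrac{2\alpha}{3}\big)>0.
$$
In particular, $\tilde u^\eps(1,0)$ has no deterministic limit in probability along any sequence $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The field in (ii) has a bounded stream function, so its averages over large cubes are uniformly small, and for $\alpha<\frac12$ the Hamiltonian is convex and coercive. Hence the decorrelation assumptions in \cite{BIN,ZZl} cannot be replaced by ergodicity.
\end{remark}

\begin{remark}\rm
The competition between horizontal and vertical segments in the proof of Theorem \ref{T3} follows Ziliotto's counterexample \cite{Zi} for nonconvex Hamiltonians. Ergodic direction fields whose trajectories have no asymptotic direction were constructed in \cite{CK,BL}. The example in Theorem \ref{T2} reflects the failure of the shape theorem for stationary first passage percolation at the critical moment \cite{Bo}. The viscous and curvature G-equations are not treated here.
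\end{remark}

The proof of Theorem \ref{T1} rests on one estimate, which shows that a path cannot be swept away before it has had time to spread. If $\|V\|_{L^p(B_1)}\leq\Lambda$, then
\begin{equation}\label{key}
\int_{\{\theta_{B_1}(x,\cdot)<1\}}(1+|V|)\geq\delta(d,p,\Lambda)>0\qquad\text{for \emph{every} }x\in B_{1/2}.
\end{equation}
The isoperimetric growth of reachable sets was already used in \cite{CNS,CS,BIN}, where the boundedness of $V$ confines these sets. We replace confinement by De Giorgi's iteration. A divergence-free drift enters the energy inequality only through the gradient of the cutoff, as in the local maximum principles of Nazarov and Ural'tseva \cite{NU} and of X.~Zhang and Zhao \cite{ZZ}. To reach the exponent $d-1$ we concentrate that gradient on well chosen spheres, following Bella and Sch\"affner \cite{BS}; see also \cite{AD}.

\medskip

Section 2 contains the deterministic estimates, including \eqref{key}. Theorem \ref{T1} is proved in Section 3, except for part (iii), which is left to the Appendix. Section 4 gives the counterexamples. Our conventions are these:
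\begin{itemize}
\item $B_r(x)$ is the open ball of radius $r$ centred at $x$, $B_r:=B_r(0)$ and $S_r:=\partial B_r$.
\item $a^+:=\max(a,0)$, and $p'$ is the exponent conjugate to $p$.
\item $C$ and $c$ denote positive constants that may change from line to line.
\end{itemize}

\section{Reachability estimates by De Giorgi's method}

In this section $V$ is a deterministic, locally Lipschitz, divergence-free field, and $p$ is as in \eqref{H}. We begin with some elementary facts.
\begin{itemize}
\item $\theta_D$ satisfies the triangle inequality. Reversing a path replaces $V$ by $-V$.
\item A path is admissible if and only if $|\gamma(t)-\gamma(s)-\int_s^tV(\gamma)|\leq t-s$ for all $s<t$. By the Arzel\`a--Ascoli theorem, the existence of an admissible path from $x$ to $y$, within a given compact set and of duration at most $T$, is therefore a closed condition on $(V,x,y)\in C(\R^d;\R^d)\times\R^{2d}$. Hence $\theta_D(x,y)$ is a Borel function of $(V,x,y)$.
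\item Let $x\in D$. Straight segments show that, for all small $s>0$,
\begin{equation}\label{loc}
\theta_D(x,\cdot)\leq s\quad\text{on }B_{s/2}(x+sV(x)).
\end{equation}
\item Put $q:=\frac{d-1}{d-2}$ and $\beta:=\frac q{p'}-1$ if $d\geq3$. Put $q:=\infty$ and $\beta:=1$ if $d=2$. In both cases
\begin{equation}\label{exp}
\beta>0,\qquad q=p'(1+\beta),\qquad W^{1,1}(S_1)\subset L^q(S_1).
\end{equation}
\item Write $\|w\|_{BV(B)}:=\|w\|_{L^1(B)}+|Dw|(B)$. For $r\in(\frac12,1]$,
\begin{equation}\label{sob}
\|w\|_{L^{d/(d-1)}(B_r)}+\int_{1/2}^r\|w\|_{L^q(S_\rho)}\dif\rho\leq C_d\|w\|_{BV(B_r)}.
\end{equation}
For smooth $w$ this is Sobolev's inequality on the ball and on each sphere. The general case follows by strict approximation and Fatou's lemma.
\end{itemize}

\subsection{Local energy estimate}

\begin{lemma}\label{L21}
Let $D$ be open, $x\in D$, $t>0$ and $w:=(t-\theta_D(x,\cdot))^+$. Then $w\in BV_{loc}(D)$, and for every Lipschitz $\eta\geq0$ with compact support in $D$,
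\begin{equation}\label{en}
\int\eta\dif|Dw|\leq\int_{\{w>0\}}\eta-\int w\,V\cdot\nabla\eta .
\end{equation}
\end{lemma}

\begin{proof}
By mollification we may take $\eta\in C_c^1(D)$. Let $a\in C^\infty_c(D;\R^d)$ with $|a|\leq1$, and let $X_s$ be the local flow of $V+a$. Its trajectories are admissible. Thus, for $y\in\operatorname{supp}\eta$ and small $s>0$, we have $\theta_D(x,X_s(y))\leq\theta_D(x,y)+s$, and so
\begin{equation}\label{inc}
w(y)-w(X_s(y))\leq s\1_{\{w>0\}}(y).
\end{equation}
Since $\div V=0$, Liouville's formula gives
$$
\int\eta\,(w\circ X_s)=\int w\,(\eta\circ X_{-s})\exp\Big(-\int_0^s(\div a)\circ X_{-r}\dif r\Big).
$$
Multiply \eqref{inc} by $\eta/s$, integrate, and let $s\downarrow0$. By dominated convergence,
$$
\int w\div(\eta a)+\int w\,V\cdot\nabla\eta\leq\int_{\{w>0\}}\eta .
$$
Taking the supremum over $a$ yields both assertions.
\end{proof}

\subsection{Volume of the reachable set}

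\begin{proposition}\label{P21}
For every $\Lambda>0$ there is $\delta=\delta(d,p,\Lambda)>0$ such that \eqref{key} holds whenever $\|V\|_{L^p(B_1)}\leq\Lambda$.
\end{proposition}

\begin{proof}
Fix $x\in B_{1/2}$ and put $T:=\theta_{B_1}(x,\cdot)$. For $n\geq0$ define
$$
t_n:=\tfrac12+2^{-n-1},\quad r_n:=\tfrac12+2^{-n-2},\quad w_n:=(t_n-T)^+,\quad a_n:=\|w_n\|_{BV(B_{r_n})}.
$$
Since $0\leq w_0\leq\1_{\{T<1\}}$, Lemma \ref{L21} with a fixed cutoff gives
\begin{equation}\label{a0}
a_0\leq C\int_{\{T<1\}}(1+|V|).
\end{equation}
We have $w_n>2^{-n-2}$ wherever $w_{n+1}>0$. By \eqref{sob} and Chebyshev's inequality,
\begin{equation}\label{meas}
|\{w_{n+1}>0\}\cap B_{r_n}|\leq C4^na_n^{d/(d-1)}.
\end{equation}
For the same reason $w_{n+1}\leq2^{(n+2)\beta}w_n^{1+\beta}$. Hence, by \eqref{exp} and H\"older's inequality,
\begin{equation}\label{sph}
\int_{S_\rho}|V|w_{n+1}\leq2^{(n+2)\beta}\|V\|_{L^p(S_\rho)}\|w_n\|^{1+\beta}_{L^q(S_\rho)}.
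\end{equation}
Let $I:=(r_{n+1},r_n)$, so that $|I|=2^{-n-3}$. Let $J$ be the set of $\rho\in I$ for which
$$
\|V\|^p_{L^p(S_\rho)}\leq4\Lambda^p/|I|\qquad\text{and}\qquad\|w_n\|_{L^q(S_\rho)}\leq4C_da_n/|I|.
$$
By \eqref{sob} and Chebyshev's inequality, $|J|\geq|I|/2$. Define
$$
\eta(y):=|J\cap(|y|,\infty)|/|J|.
$$
This function is Lipschitz, equals $1$ on $B_{r_{n+1}}$ and vanishes outside $B_{r_n}$. Moreover $|\nabla\eta(y)|=\1_J(|y|)/|J|$ a.e. So \eqref{sph} gives
\begin{equation}\label{drift}
\int w_{n+1}|V||\nabla\eta|=\frac1{|J|}\int_J\Big(\int_{S_\rho}|V|w_{n+1}\Big)\dif\rho\leq C^{n+1}\Lambda\,a_n^{1+\beta}.
\end{equation}
Now apply Lemma \ref{L21} to $w_{n+1}$ and $\eta$, and use \eqref{meas}, \eqref{drift} and $w_{n+1}\leq1$. We obtain constants $C_0,\lambda>1$, depending only on $d,p,\Lambda$, such that
$$
a_{n+1}\leq C_0\lambda^n\big(a_n^{d/(d-1)}+a_n^{1+\beta}\big).
$$
Let $\sigma:=\min(\beta,\frac1{d-1})$, and suppose that $2C_0a_0^\sigma\leq\lambda^{-1/\sigma}$. Then $a_n\leq a_0\lambda^{-n/\sigma}$ by induction, whence
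$$
\int_{B_{1/2}}(\tfrac12-T)^+\leq\lim_{n\to\infty}a_n=0.
$$
This contradicts \eqref{loc}. Therefore $a_0>(2C_0\lambda^{1/\sigma})^{-1/\sigma}$, and \eqref{key} follows from \eqref{a0}.
\end{proof}

\subsection{Uniform reachability}

For $|U|<1$ set
$$
N:=3+\frac2{1-|U|}.
$$

\begin{proposition}\label{P22}
Let $V_n$ be locally Lipschitz divergence-free fields that converge weakly in $L^p(B_1)$ to a constant vector $U$ with $|U|<1$. Let $\theta_n$ be the travel time for $V_n$ in $B_1$. Then, for all large $n$,
$$
\theta_n(x,y)<N\qquad\text{for all }x,y\in B_{1/2}.
$$
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are $x_n,y_n\in B_{1/2}$ with $\theta_n(x_n,y_n)\geq N$. The sequence $(V_n)$ is bounded in $L^p(B_1)$ and uniformly integrable; for $p=1$ the latter is the Dunford--Pettis theorem. Apply Proposition \ref{P21} to $V_n$ and to $-V_n$. We find $\delta'>0$ such that the sets
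$$
E_n:=\{\theta_n(x_n,\cdot)<1\},\qquad F_n:=\{\theta_n(\cdot,y_n)<1\}
$$
have measure at least $\delta'$.

Let $w_n:=(N-\theta_n(x_n,\cdot))^+$. By Lemma \ref{L21}, $(w_n)$ is bounded in $BV_{loc}(B_1)\cap L^\infty(B_1)$. So a further subsequence converges a.e.\ to some $w$, and uniform integrability gives $\int_{B_1}|w_n-w||V_n|\to0$. We may therefore pass to the limit in \eqref{en}. For $0\leq\eta\in C^1_c(B_1)$,
\begin{equation}\label{lim}
\int\eta\dif|Dw|\leq\int\eta-\int w\,U\cdot\nabla\eta\leq\int\eta+|U|\int\eta\dif|Dw|.
\end{equation}
Hence $w$ is Lipschitz on $B_1$ with constant $1/(1-|U|)$.

Since $w_n>N-1$ on $E_n$ and $w_n\to w$ in measure, we have $\sup w\geq N-1$. It follows that $w\geq2$ on $B_1$. Thus, for large $n$, there is $z_n\in F_n$ with $w_n(z_n)>1$. Then
$$
\theta_n(x_n,y_n)\leq\theta_n(x_n,z_n)+\theta_n(z_n,y_n)<(N-1)+1,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

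From now on $V$ is an ergodic flow satisfying \eqref{H}. Note that
$$
\theta(x+z,y+z,\omega)=\theta(x,y,\tau_z\omega).
$$
We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}: if $f\in L^r(\Omega)$ and $1\leq r<\infty$, then almost surely $f(\tau_{\cdot/\eps}\,\omega)\to\E f$ weakly in $L^r_{loc}(\R^d)$.

\subsection{Equicontinuity of the travel times}

\begin{lemma}\label{L31}
Almost surely the following holds. For every $z\in\R^d$ and $r>0$, and for all sufficiently small $\eps$,
\begin{equation}\label{ball}
\theta^\eps_{B_{2r}(z)}(x,y)<2Nr\qquad\text{for all }x,y\in B_r(z).
\end{equation}
Consequently, for all $R,r>0$,
\begin{equation}\label{equi}
\limsup_{\eps\to0}\ \sup\big\{\theta^\eps(x,y):\ x,y\in B_R,\ |x-y|\leq r\big\}\leq4Nr.
\end{equation}
Moreover, $\theta(x,y)\leq2NR$ for all $x,y\in B_R$ once $R$ is large.
\end{lemma}

\begin{proof}
Fix $\omega$ such that $V(\cdot/\eps)\to U$ weakly in $L^p_{loc}$. For any sequence $\eps_n\to0$, Proposition \ref{P22} applies to $V_n(x):=V((z+2rx)/\eps_n)$. Rescaling gives \eqref{ball}.

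For \eqref{equi}, cover $B_R$ by finitely many balls $B_r(z_i)$ and apply \eqref{ball} to each $B_{2r}(z_i)$. The last assertion is \eqref{ball} with $z=0$, $r=1$ and $\eps=1/R$.
\end{proof}

By the triangle inequality, \eqref{equi} has the following consequence. If $x,y\in B_R$ are each moved by at most $r$, then $\theta^\eps(x,y)$ changes by at most $8Nr+o(1)$ as $\eps\to0$, uniformly in these points.

\subsection{The shape theorem}

We do not know that $\theta(0,v)$ is integrable. As in \cite{CS}, we apply the subadditive ergodic theorem along a random sequence of points.

\begin{lemma}\label{L32}
For each $v\in\R^d$ there is a constant $\bar\theta(v)\in[0,\infty)$ such that $\theta^\eps(0,v)\to\bar\theta(v)$ almost surely.
\end{lemma}

\begin{proof}
Let $A_K:=\{\omega:\theta(0,nv)\leq Kn\text{ for all integers }n\geq1\}$. By Lemma \ref{L31}, $\P(A_K)\to1$ as $K\to\infty$. Fix $K$ with $\P(A_K)>0$. For $\omega\in A_K$, let $n_1<n_2<\cdots$ be the times of return to $A_K$ under $\tau_v$.

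The induced map $S\omega:=\tau_{n_1(\omega)v}\omega$ preserves $\P(\,\cdot\,|A_K)$, and $n_1$ is integrable on $A_K$ by Kac's lemma. The variables $g_k:=\theta(0,n_kv)$ satisfy
$$
g_{k+l}\leq g_k+g_l\circ S^k,\qquad 0\leq g_1\leq Kn_1.
$$
By the theorems of Kingman and Birkhoff, $g_k/k$ and $n_k/k$ have finite limits almost surely on $A_K$. The second limit is at least $1$. Hence $g_k/n_k$ converges and $n_{k+1}/n_k\to1$.

If $n_k\leq1/\eps<n_{k+1}$, then $\eps n_k\to1$ as $\eps\to0$. So \eqref{equi} gives $\theta^\eps(0,v)-\eps g_k\to0$. Letting $K\to\infty$, we see that $\ell:=\lim_{\eps\to0}\theta^\eps(0,v)$ exists and is finite almost surely. For each $z\in\R^d$, \eqref{equi} also gives
$$
\ell\circ\tau_z=\lim_{\eps\to0}\theta^\eps(\eps z,\eps z+v)=\ell\qquad\text{a.s.}
$$
By ergodicity, $\ell$ is constant.
\end{proof}

\begin{proof}[Proof of \eqref{shape}]
By \eqref{equi}, $|\bar\theta(v)-\bar\theta(v')|\leq4N|v-v'|$. Apply Lemma \ref{L32} to all $v\in\Q^d$ and use \eqref{equi} again. Almost surely, $\theta^\eps(0,\cdot)\to\bar\theta$ locally uniformly. Hence $\bar\theta$ is positively $1$-homogeneous, and $\theta(0,y)=\bar\theta(y)+o(|y|)$ as $|y|\to\infty$.

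It remains to move the base point. Fix a rational $\delta>0$. Since $\theta(0,\cdot)$ is locally bounded, the event
$$
G:=\big\{|\theta(0,y)-\bar\theta(y)|\leq\delta|y|+K\text{ for all }y\in\Q^d\big\}
$$
has positive probability for some $K$. Apply the ergodic theorem to $\1_G$. Almost surely, for all $R,r>0$ and all small $\eps$, every ball $B_r(x)$ with $x\in B_R$ contains a point $z$ with $\tau_{z/\eps}\omega\in G$.

Given $x,y\in B_R$, choose such a $z$, and choose $y'\in B_r(y)$ with $(y'-z)/\eps\in\Q^d$. Then
$$
|\theta^\eps(z,y')-\bar\theta(y'-z)|\leq2\delta(R+r)+\eps K.
$$
Together with \eqref{equi} and the Lipschitz bound on $\bar\theta$, this gives
$$
\limsup_{\eps\to0}\sup_{x,y\in B_R}|\theta^\eps(x,y)-\bar\theta(y-x)|\leq2\delta(R+r)+16Nr.
$$
Letting $\delta,r\to0$ proves \eqref{shape}. The triangle inequality passes to the limit, so $\bar\theta$ is subadditive and hence convex.
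\end{proof}

\subsection{Convergence of the solutions}

\begin{proof}[Proof of Theorem \ref{T1}\,(i) and (ii)]
(i) Apply Lemma \ref{L21} to $(t-\theta^\eps(0,\cdot))^+$ with $D=\R^d$, and pass to the limit as in \eqref{lim}. Since $t$ is arbitrary,
$$
|\nabla\bar\theta|+U\cdot\nabla\bar\theta\leq1\qquad\text{a.e.}
$$
So for $|a|\leq1$ we have $(U+a)\cdot\nabla\bar\theta\leq1$ a.e., and therefore $\bar\theta(U+a)\leq1$. Thus $\cK$ contains the closed unit ball centred at $U$, which proves (i).

(ii) Fix $\omega$ for which \eqref{shape} and Lemma \ref{L31} hold. Let $\eps_n\to0$ and $(t_n,x_n)\to(t,x)$, where $t=0$ is allowed only if $\cK$ is bounded. It suffices to show that $u^{\eps_n}(t_n,x_n)\to\bar u(t,x)$.

\emph{Lower bound.} Let $t>0$, $v\in\cK$, $\lambda\in(0,1)$ and $y:=x+\lambda tv$. Then $\bar\theta(y-x)<t$. So for large $n$ some admissible path goes from $x_n$ to $y$ in time less than $t_n$. Fix $r>0$. By \eqref{ball}, for large $n$ there is a nonconstant admissible loop through $y$ inside $B_{2r}(y)$. Running around it until time $t_n$ gives
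$$
u^{\eps_n}(t_n,x_n)\geq\inf_{B_{2r}(y)}u_0.
$$
Let $r\to0$ and $\lambda\to1$, and take the supremum over $v$. This yields $\liminf_n u^{\eps_n}(t_n,x_n)\geq\bar u(t,x)$. For $t=0$, use a loop through $x_n$ inside $B_{2r}(x)$.

\emph{Upper bound.} Let $y_n$ be the endpoint of any path that competes in \eqref{rep} for $u^{\eps_n}(t_n,x_n)$. If $y_n\to y$ along a subsequence, then $\bar\theta(y-x)\leq t$ by \eqref{shape}. Hence $y\in x+t\cK$ and $u_0(y)\leq\bar u(t,x)$.

Suppose instead that $|y_n|\to\infty$ along a subsequence. If $u_0\geq0$ vanishes at infinity, then $u_0(y_n)\to0\leq\bar u(t,x)$. If $\cK$ is bounded, this case does not occur. Indeed, then $\bar\theta\geq c|\cdot|$, and by \eqref{shape}, for large $n$ no admissible path from $x_n$ reaches $\partial B_{(t+1)/c}(x)$ by time $t_n$.

Thus $\limsup_n u^{\eps_n}(t_n,x_n)\leq\bar u(t,x)$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

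\subsection{The critical moment}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $x=(x_1,x')\in\R\times\R^{d-1}$. For $k\geq1$ put
$$
L_k:=e^k,\qquad r_k:=2^{-k-2}L_k,\qquad N_k:=4^k.
$$
Choose a radial function $g_k\in C_c^\infty(\R^{d-1})$, supported in $\{e^{-N_k-1}r_k\leq|z|\leq er_k\}$, such that
$$
0\leq g_k(z)\leq\frac{kL_k}{N_k|z|},\qquad\text{with equality for }e^{-N_k}r_k\leq|z|\leq r_k.
$$
The integral of $g_k$ along a radius from $0$ to $r_k$ is then at least $kL_k$. Let $\zeta_k$ be independent and uniformly distributed on the tori $\R^{d-1}/L_k\Z^{d-1}$, and set
$$
f_k(z):=\sum_{j\in\Z^{d-1}}g_k(z-\zeta_k-L_kj),\qquad f:=\sum_{k\geq1}f_k.
$$
Since $er_k<L_k/2$, the translates in $f_k$ have disjoint supports. Because $d\geq3$,
$$
\|f_k(0)\|_{L^{d-1}(\Omega)}\leq CkN_k^{\frac1{d-1}-1}\leq Ck2^{-k}.
$$
Hence $f(0)\in L^{d-1}(\Omega)$.

The support of $f_k$ meets a ball of radius $R$ with probability at most $C((r_k+R)/L_k)^{d-1}$. By the Borel--Cantelli lemma the sum defining $f$ is locally finite, hence smooth, on an invariant event of probability one. The numbers $1/L_k$ are linearly independent over $\Q$, so translations act ergodically on the product of the tori. Therefore
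$$
V(x):=\big(f(x')-\E f(0)\big)e_1
$$
is an ergodic flow with $U=0$ and $\E|V(0)|^{d-1}<\infty$.

Choose $z_k\in\zeta_k+L_k\Z^{d-1}$ with $|z_k|\leq\sqrt dL_k$, and choose $\tilde z_k$ with $|\tilde z_k-z_k|=r_k$. Let $\gamma=(\gamma_1,\gamma')$ be an admissible path of duration $T$ from $(0,z_k)$ to $(0,\tilde z_k)$. Then $|\dot\gamma'|\leq1$ and $\dot\gamma_1\geq f(\gamma')-\E f(0)-1$. Since $\gamma_1(T)=\gamma_1(0)$,
$$
(1+\E f(0))\,T\geq\int_0^Tf(\gamma')\dif t\geq\int_0^Tg_k(\gamma'-z_k)|\dot\gamma'|\dif t\geq kL_k.
$$
For $\eps_k:=((\sqrt d+1)L_k)^{-1}$ we conclude that $\sup_{x,y\in B_1}\theta^{\eps_k}(x,y)\geq ck$.
\end{proof}

\subsection{Flows with large mean}

We work in the plane. For $d>2$, extend the field by zero components, independently of the other variables.

Let $(\mathsf r_j)_{j\in\Z}$ and $(\mathsf c_i)_{i\in\Z}$ be independent uniform variables on $(0,1)$, attached to the rows and the columns of $\Z^2$. Choose $0\leq\chi\in C_c^\infty((-\frac34,\frac34))$ with $\sum_i\chi(\cdot-i)=1$. Choose $h\in C_c^\infty((-\frac12,\frac12))$ with
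$$
h(0)=0,\qquad h'(0)=1,\qquad|h'|\leq1,\qquad2\|\chi'\|_\infty\|h\|_\infty\leq\min\big(1,\tfrac1{2\alpha}\big).
$$
Define
$$
\phi(x):=\alpha\sum_{i,j\in\Z}\1_{\{\mathsf r_j>\mathsf c_i\}}\,\chi(x_1-i)\,h(x_2-j),\qquad V^0:=(m-\partial_2\phi,\ \partial_1\phi).
$$
Then $V^0$ is smooth and divergence free, with bounded derivatives, and
\begin{equation}\label{bd}
|\partial_2\phi|\leq\alpha,\qquad|\partial_1\phi|\leq\min(\alpha,\tfrac12).
\end{equation}
Let $\varsigma$ be uniform on $[0,1)^2$ and independent of the labels, and put $V:=V^0(\cdot+\varsigma)$. The action of $\Z^2$ on the labels is ergodic, since its two generators are Bernoulli shifts of the two independent sequences. So its suspension is ergodic, and $V$ is an ergodic flow. As $\phi$ is bounded, $U=me_1$. By \eqref{bd}, $|V-U|\leq2\alpha$.

Let $u$ be the solution \eqref{rep} with $\eps=1$ and $u_0(x)=-x_1$. Then $u^\eps(1,0)=\eps u(1/\eps,0)$, and
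$$
u(t,0)=\sup\big\{\varsigma_1-\gamma_1(t):\ \gamma\text{ is admissible for }V^0,\ \gamma(0)=\varsigma\big\}.
$$
Put $\nu:=1+\alpha-m>0$ and $M:=1+m+2\alpha$. For $t\geq K\geq2$, let $L:=\lfloor t/K\rfloor$ and $n:=\lceil Mt\rceil+1$, and define
$$
\mathcal A_t:=\Big\{\max_{1\leq j\leq L}\mathsf r_j>\max_{|i|\leq n+1}\mathsf c_i\Big\},\qquad
\mathcal B_t:=\Big\{\max_{-L\leq i\leq-1}\mathsf c_i>\max_{|j|\leq n+1}\mathsf r_j\Big\}.
$$
The first event creates a slow lane along which a path can move upstream. The second creates a wall that no path can cross upstream. By exchangeability,
\begin{equation}\label{prob}
\P(\mathcal A_t)=\P(\mathcal B_t)=\frac L{L+2n+3}\longrightarrow\frac1{1+2KM}>0\qquad\text{as }t\to\infty.
\end{equation}

\begin{lemma}\label{L41}
We have
$$
\frac{u(t,0)}t\geq\nu-\frac{2(\nu+M)}K\quad\text{on }\mathcal A_t,\qquad\qquad\frac{u(t,0)}t\leq\frac2K\quad\text{on }\mathcal B_t.
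$$
\end{lemma}

\begin{proof}
Admissible paths have speed at most $M$. So those starting at $\varsigma$ stay in $[-n,n]^2$ up to time $t$.

On $\mathcal A_t$ there is $j\in\{1,\dots,L\}$ with $\mathsf r_j>\mathsf c_i$ for all $|i|\leq n+1$. Hence $V^0=(m-\alpha)e_1$ on $[-n,n]\times\{j\}$. Start from $\varsigma$ with $\dot\gamma=V^0(\gamma)+e_2$. By \eqref{bd}, $\dot\gamma_2\geq\frac12$, so the path meets this segment at some time $t_0\leq2L\leq t$. From then on take $\dot\gamma=V^0(\gamma)-e_1=-\nu e_1$. This gives
$$
u(t,0)\geq\nu(t-t_0)-Mt_0\geq\nu t-2(\nu+M)L.
$$

On $\mathcal B_t$ there is $i\in\{-L,\dots,-1\}$ with $\mathsf c_i>\mathsf r_j$ for all $|j|\leq n+1$. Hence $V^0=me_1$ on $(i-\frac14,i+\frac14)\times[-n,n]$. In this strip every admissible path has $\dot\gamma_1\geq m-1\geq0$. Since $\varsigma_1>i+\frac14$, it follows that $\gamma_1(t)\geq i+\frac14$. Thus $u(t,0)\leq L+1\leq2t/K$.
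\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,(i)]
Fix $K$. By \eqref{prob}, the event that $\mathcal A_t$ occurs for infinitely many integers $t$ has positive probability. Both maxima in the definition of $\mathcal A_t$ tend to $1$ almost surely, while every label is less than $1$. Omitting finitely many labels therefore changes this event only by a null set. By Kolmogorov's zero-one law it has probability one. The same holds for $\mathcal B_t$. Now apply Lemma \ref{L41} and let $K\to\infty$ along the integers.
\end{proof}

\subsection{Unsteady flows}

\begin{proof}[Proof of Theorem \ref{T3}\,(ii)]
Take $m=1$ in the construction above, so that $\nu=\alpha$, and set
$$
\widetilde V(t,x):=V(x-te_1)-e_1.
$$
This field is stationary and ergodic under the action $(t,x)\mapsto\tau_{x-te_1}$. It has mean zero, and $|\widetilde V|\leq2\alpha$. The function $\tilde u(t,x):=u(t,x-te_1)$ is the viscosity solution of
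$$
\partial_t\tilde u=|\nabla\tilde u|+\widetilde V\cdot\nabla\tilde u,\qquad\tilde u(0,x)=-x_1,
$$
and $\tilde u^\eps(1,0)=\eps\tilde u(1/\eps,0)$.

Since $u(t,x,\omega)=-x_1+u(t,0,\tau_x\omega)$, the variable $\tilde u(t,0)/t$ has the same law as $1+u(t,0)/t$. Choose $K$ so large that $2(\alpha+M)/K\leq\alpha/3$. The conclusion follows from Lemma \ref{L41} and \eqref{prob}.
\end{proof}

\section{Appendix: Finite flame speed for Gaussian flows}

Here we prove Theorem \ref{T1}\,(iii). In law, $V-U=k*\dot W$, where $\dot W$ is an $\R^d$-valued white noise and $\hat k$ is a constant multiple of the square root of the spectral density. All derivatives of $V$ have finite variance. For $z\in\Z^d$ put
$$
Q_z:=z+[-2,2]^d,\qquad M_z:=\sup_{Q_z}|V-U|.
$$
By Sobolev's embedding, $\mu:=\E M_z<\infty$.

Let $\Gamma\subset\Z^d$ have $n$ points, and let $F_\Gamma:=\sum_{z\in\Gamma}M_z$. Then $F_\Gamma$ is the supremum of the centred Gaussian variables $\sum_{z\in\Gamma}b_z\cdot(V(x_z)-U)$ over $x_z\in Q_z$ and $|b_z|=1$. Their variances are at most
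$$
\sup_{\|g\|_2\leq1}n\sum_{z\in\Gamma}\sup_{Q_z}|k*g|^2\leq Cn\sup_{\|g\|_2\leq1}\|k*g\|^2_{H^d(\R^d)}\leq Cn.
$$
The Borell--TIS inequality gives $\P(F_\Gamma>(\mu+s)n)\leq e^{-cs^2n}$ for $s>0$.

Call two sites adjacent if $|z-z'|_\infty=1$. There are at most $C^n$ connected sets of $n$ sites containing $0$. By the Borel--Cantelli lemma there is a constant $M$ such that, almost surely for large $n$, all of them satisfy $F_\Gamma\leq Mn$.

Let $\gamma$ be an admissible path of duration $T$ from $0$ to a point $y$ with $|y|_\infty\geq n+3$. Consider the sites $z$ whose cubes $z+[-\frac12,\frac12]^d$ meet $\gamma$ up to the first time at which $|\gamma|_\infty=n$. They form a connected set of at least $n$ sites containing $0$. Choose a connected subset $\Gamma$ of exactly $n$ sites with $0\in\Gamma$.

For each $z\in\Gamma$, the path travels from $z+[-\frac12,\frac12]^d$ to $\partial Q_z$. It therefore spends time at least $1/(2+M_z)$ in $Q_z$. No point lies in more than $5^d$ of the cubes $Q_z$. By Jensen's inequality,
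$$
5^dT\geq\sum_{z\in\Gamma}\frac1{2+M_z}\geq\frac n{2+M}.
$$
Hence $\bar\theta(v)\geq c|v|$, and $\cK$ is bounded.\qed

\end{document}
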